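\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\Nset}{\mathbb{N}}
\newcommand{\gmlu}{\mathrm{GMLU}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\di}{\blacklozenge}
\newcommand{\bo}{\blacksquare}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\ta}{\overline{a}}
\newcommand{\tb}{\overline{b}}
\newcommand{\te}{\overline{e}}
\newcommand{\tx}{\overline{x}}
\newcommand{\ty}{\overline{y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareRobustCommand{\stirling}{\genfrac\{\}{0pt}{}}

\begin{document}

\title{A sharp form of the monotone connection between model class size and description length}
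\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
Jaakkola, Kuusisto and Vilander studied the equivalence classes that graded universal modal logic with counting threshold $d$ defines over models of size $n$. They proved that class size and description complexity order two classes in the same way, provided that the type counts of the classes are coordinatewise comparable and far apart, and that $n$ is sufficiently large. Their proof needs $n$ to be exponential in $d$. We determine the optimal form of these conditions. With $t\geq 4$ propositional types, size increases strictly and complexity increases weakly along the entire coordinatewise order as soon as $n\geq N(t,d)$, where $N(t,d)\leq td+(t-1)\sqrt{d}$ is an explicitly defined threshold. The statement fails whenever $5d/2<n<N(t,d)$. For fixed $t$ we locate the threshold up to an additive constant. Complexities can tie only on pairs of one simple form, and for large $d$ all these pairs tie. We also show that the connection does not extend to incomparable classes or to first-order logic with bounded quantifier rank. The proofs use a direct transformation of minimal formulas and ratio estimates for $r$-associated Stirling numbers.
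\end{abstract}

\section{Introduction}

This paper asks when a larger model class must have a longer shortest description. We work with the models of a fixed size $n$ over a finite propositional vocabulary $\tau$, and with the graded universal modal logic $\gmlu_d$, which counts the points satisfying a propositional formula up to the threshold $d$. The \emph{description complexity} $C(M)$ of a class $M$ is the size of a smallest $\gmlu_d$-formula that defines it. There are $t=2^{|\tau|}$ propositional types, and an equivalence class $M_{\ta}$ of $\gmlu_d$ is specified by a tuple $\ta=(a_1,\dots,a_t)$. Here $a_i$ is the number of points of the $i$th type, with all numbers above $d$ replaced by $d$. We write $\ta\prec\tb$ if $\ta\neq\tb$ and $a_i\leq b_i$ for all $i$.

The main theorem of Jaakkola, Kuusisto and Vilander \cite[Theorem 4.8]{monotone} states that $\ta\prec\tb$ implies both $|M_{\ta}|<|M_{\tb}|$ and $C(M_{\ta})<C(M_{\tb})$, under two assumptions. The first is that the distance $\sum_i(b_i-a_i)$ exceeds $c_\tau:=t(2|\tau|+1)-1$. The second is that $n$ is sufficiently large. For $|\tau|\geq 2$, the bound on $n$ used in the proof is exponential in $d$, see \cite[Lemma 4.4]{monotone}.

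We first remove the assumption on distance. We define a number $N(t,d)$ and prove that for $n\geq N(t,d)$ and \emph{all} classes,
\begin{equation}\label{eq:main}
\ta\prec\tb\quad\Rightarrow\quad |M_{\ta}|<|M_{\tb}|\ \text{ and }\ C(M_{\ta})\leq C(M_{\tb}).
\end{equation}
The second inequality is also strict unless the pair is \emph{marginal}. This means that $d\geq2$, the value $d$ occurs at least twice in $\ta$, and $\tb$ is obtained by changing some coordinates from $d-1$ to $d$. Thus for all other comparable pairs,
\[
|M_{\ta}|<|M_{\tb}|\ \Leftrightarrow\ C(M_{\ta})<C(M_{\tb}).
\]
The exception is necessary: for $d>(t+1)c_\tau$, the two complexities are equal in every marginal pair. In particular, the constant $c_\tau$ in the theorem of \cite{monotone} can be replaced by $t-2$, and we show that this value is optimal for every $d\geq2$. We also obtain \eqref{eq:main} for arbitrary $n$, as long as $n-\sum_i b_i\geq\max\{c_\tau,(t-1)\sqrt d\}$.

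We then show that the assumption $n\geq N(t,d)$ is the correct one. For $|\tau|\geq2$, the following statements hold.
\begin{itemize}
\item The implication \eqref{eq:main} fails for every $n$ with $5d/2<n<N(t,d)$.
\item For all $d$, we have $td+\frac12(t-1)\sqrt d-t-1<N(t,d)\leq td+(t-1)\sqrt d$.
\item For fixed $t$, we have $N(t,d)=td+\gamma_t\sqrt d+O(1)$, where $\gamma_t$ is the mode of the sum of $t-1$ independent standard half-normal variables. Restricting to pairs at more than any constant distance lowers the threshold by only $O(1)$.
\end{itemize}

Finally, we rule out two further extensions. For $|\tau|\geq2$, $d\geq2$ and large $n$, the two orders disagree on some incomparable classes. Moreover, it is asked in \cite{monotone} how the connection lifts to first-order logic $\FO$, with quantifier rank as one possible counterpart of $d$. For this parameter the connection fails. We give comparable classes at distance more than $d$ such that the smaller one needs a sentence of size $5d-5$, while the larger one is defined by a sentence of size $3d+O(1)$.

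We turn to related work. The links between formula size and entropy were introduced in \cite{stacs}, which proves among other things that for $d=1$ and large $n$, the largest class has maximal description complexity. The later paper \cite{csl} bounds the description complexity of unary structures in $\FO$, with and without a bound on quantifier rank. It observes that in full $\FO$, structures of maximal entropy need not have maximal complexity. That observation concerns isomorphism classes, which are pairwise incomparable. The upper bound in our first-order example uses a construction from \cite{csl}. We are not aware of an earlier strengthening of the theorem of \cite{monotone}.

As for techniques, the argument in \cite{monotone} determines each complexity to within $c_\tau$ by a formula size game, and this error is the source of the distance assumption. We instead transform a minimal definition of one class into a definition of its neighbour, without knowing the size of either. For class sizes we follow \cite{monotone} in using $r$-associated Stirling numbers. Asymptotics of these numbers for fixed $r$ are studied in \cite{canfield}, and \cite{gismatullin} gives bounds that are sharp when a single parameter grows. We need ratios of consecutive numbers when the minimum block size $d$ and the number of surplus elements grow together. We estimate these by combining the classical recurrence \cite{comtet} with log-concavity.

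The paper is organized as follows. Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:complexity} treats description complexity, and Section \ref{sec:connection} treats class sizes and proves the main theorem. Section \ref{sec:phase} locates the threshold asymptotically. Section \ref{sec:limits} contains the two counterexamples, and Section \ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We use the setting of \cite{monotone}. Let $\tau$ be a finite nonempty set of proposition symbols and let $n,d\in\mathbb{Z}_+$. Propositional formulas $\psi$ are built from the literals $p$ and $\neg p$, where $p\in\tau$, by $\land$ and $\lor$. The formulas of $\gmlu$ are given by
\[
\varphi:=Q\psi\mid Q\varphi\mid\varphi\land\varphi\mid\varphi\lor\varphi,
\]
where $Q$ is one of the modalities $\di^{\geq m},\di^{=m},\bo^{<m},\bo^{\neq m}$ with $m\in\Nset$. A model has domain $\{1,\dots,n\}$ and gives each point a truth assignment over $\tau$. The formulas $\di^{\geq m}\chi$ and $\di^{=m}\chi$ say that at least $m$ and exactly $m$ points satisfy $\chi$, respectively. The formulas $\bo^{<m}\chi$ and $\bo^{\neq m}\chi$ say that the number of points falsifying $\chi$ is less than $m$ and different from $m$, respectively. A $\gmlu$-formula thus holds at all points of a model or at none.

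The \textbf{weight} of $\di^{\geq m}$ and $\bo^{<m}$ is $m$, and the weight of $\di^{=m}$ and $\bo^{\neq m}$ is $m+1$. The logic $\gmlu_d$ consists of the formulas in which every modality has weight at most $d$. The \textbf{size} of a formula is the number of its occurrences of literals and binary connectives plus the total weight of its modalities. By $\neg\chi$ we mean the negation of $\chi$ in negation normal form, which has the same size as $\chi$. A formula \textbf{defines} the set of its models of size $n$. The \textbf{description complexity} $C(M)$ is the least size of a $\gmlu_d$-formula defining $M$, and the \textbf{Boltzmann entropy} of $M$ is $H_B(M):=\log_2|M|$.

Let $t:=2^{|\tau|}$ and $I:=\{1,\dots,t\}$, and let $(\pi_i)_{i\in I}$ list the \textbf{types}, that is, the maximal consistent sets of literals. The conjunction $\psi(\pi_i)$ of the literals of $\pi_i$ has size $2|\tau|-1$. No smaller formula is true of exactly one type, since such a formula must mention every symbol. We put $c_\tau:=t(2|\tau|+1)-1$.

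For $\tx\in\Nset^t$ and $A\subseteq I$, we write $x(A):=\sum_{i\in A}x_i$ and $|\tx|:=x(I)$. The $i$th unit vector is $\te_i$. The \textbf{count vector} of a model lists the numbers of points of each type. The \textbf{truncation} of $\tx$ is $(\min\{x_i,d\})_{i\in I}$. Two models of size $n$ satisfy the same $\gmlu_d$-formulas if and only if their count vectors have the same truncation. The truncations $\ta$ that arise in this way are called \textbf{admissible}, and $M_{\ta}$ is the equivalence class corresponding to $\ta$.

For $\ta\in\{0,\dots,d\}^t$, an index $i$ is \textbf{full} if $a_i=d$. We denote the set of full indices by $F(\ta)$, its complement by $U(\ta)$ and its cardinality by $k(\ta)$. Let
\[
P_d:=\{\ta\in\{0,\dots,d\}^t\mid k(\ta)\geq1\}.
\]
A tuple $\ta\in P_d$ is admissible if and only if $|\ta|\leq n$, and every admissible tuple outside $P_d$ has sum $n$. Hence for $n\geq td$, the admissible tuples are exactly the elements of $P_d$.

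Let $\prec$ be the strict coordinatewise order. A pair $\ta\prec\tb$ is a \textbf{step} if $\tb=\ta+\te_i$ for some $i$. If $\ta\prec\tb$ are admissible, then $|\ta|<n$ and so $\ta\in P_d$. In that case $\tb$ is reached from $\ta$ by steps through admissible tuples of $P_d$. A pair $\ta\prec\tb$ in $P_d$ is \textbf{marginal} if
\[
d\geq2,\qquad k(\ta)\geq2,\qquad\text{and}\qquad a_i=d-1\text{ whenever }a_i\neq b_i.
\]
Marginal pairs satisfy $|\tb|-|\ta|\leq t-2$. For any sequence of steps from $\ta$ to $\tb$, the pair $\ta\prec\tb$ is marginal if and only if all the steps are.

\section{Description complexity}\label{sec:complexity}

In this section we compare the description complexities of neighbouring classes. We first show that a minimal definition of a class can be read as a system of linear constraints on the count vector.

\subsection{Systems of constraints}

Let $\psi$ be propositional and let $A$ be the set of indices of the types satisfying $\psi$. We call $\di^{\geq m}\psi$ with $m\leq d$ a \textbf{threshold constraint} and write it as $x(A)\geq m$. We call $\di^{=m}\psi$ with $m<d$ an \textbf{exact constraint} and write it as $x(A)=m$. Either constraint \textbf{involves} the indices in $A$, and its \textbf{value} is $m$. When we alter the modality of a constraint, we keep its formula $\psi$.

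A \textbf{system} is a conjunction of constraints. We allow the empty system, which is always true and has size $0$. A \textbf{solution} of a system is a vector in $\Nset^t$ that satisfies all its constraints. Note that a vector is a solution if and only if its truncation is.

\begin{lemma}\label{lem:normal}
Every class $M_{\ta}$ is defined by a system of size $C(M_{\ta})$.
\end{lemma}
\begin{proof}
Fix $\MM\in M_{\ta}$. We claim that for every $\varphi\in\gmlu_d$ true in $\MM$, there is a system of size at most $\size(\varphi)$ that is true in $\MM$ and implies $\varphi$ over models of size $n$. We use induction on the number of connectives and modalities in $\varphi$.

If $\varphi$ is a constraint, there is nothing to prove. Let $\varphi$ be $\bo^{<m}\psi$ or $\bo^{\neq m}\psi$ with $\psi$ propositional, and let $v$ be the number of points of $\MM$ satisfying $\neg\psi$. If $v<m$, take $\di^{=v}\neg\psi$. Otherwise $\varphi$ is $\bo^{\neq m}\psi$ and $v>m$, and we take $\di^{\geq m+1}\neg\psi$. The weight does not grow in either case.

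For a conjunction, join the systems of the two conjuncts. For a disjunction, take the system of a disjunct true in $\MM$. Finally, let $\varphi$ be $Q\chi$ with $\chi\in\gmlu_d$. As $\chi$ holds at $0$ or $n$ points, the truth value of $\varphi$ depends only on that of $\chi$. So over models of size $n$, the formula $\varphi$ is valid or equivalent to one of $\chi$ and $\neg\chi$. We take the empty system or apply the induction hypothesis.

Now apply the claim to a smallest formula defining $M_{\ta}$. The resulting system has no models of size $n$ outside $M_{\ta}$. It holds in $\MM$, and hence throughout $M_{\ta}$.
\end{proof}

We say that a system \textbf{determines} $\ta\in P_d$ if $\ta$ is its only solution in $P_d$. Let $D(\ta)$ be the least size of such a system. This quantity does not depend on $n$. A \textbf{guard} for a full index $j$ of $\ta$ is a constraint $x(A)\geq d$ such that $j\in A$ and $a_\ell=0$ for all $\ell\in A\setminus\{j\}$. Different indices cannot share a guard.

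\begin{lemma}\label{lem:structure}
Let $\ta\in P_d$. Suppose that a system $\Phi$ determines $\ta$, or that $n>|\ta|$ and $\Phi$ defines $M_{\ta}$.
\begin{enumerate}
\item[(1)] The indices involved in exact constraints are precisely those in $U(\ta)$.
\item[(2)] If $k(\ta)\geq2$, then $\Phi$ contains a guard for each full index.
\item[(3)] A solution remains a solution when its coordinates in $F(\ta)$ are replaced by any numbers that are at least $d$.
\item[(4)] The system $\Phi$ determines $\ta$ if and only if all its solutions agree with $\ta$ on $U(\ta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An exact constraint satisfied by $\ta$ has value less than $d$, so it involves no full index. For $i\in U(\ta)$, the tuple $\ta+\te_i$ is not a solution under either assumption. It satisfies all threshold constraints, so $i$ is involved in an exact one. This proves (1).

If $k(\ta)\geq2$ and $j$ is full, then $\ta-\te_j$ is not a solution. By (1), it violates a threshold constraint $x(A)\geq m$ with $j\in A$. Thus $a(A)-1<m\leq d\leq a(A)$, and the constraint is a guard for $j$. This proves (2).

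Claim (3) holds since every constraint involving a full index is a threshold constraint of value at most $d$.

If $\Phi$ determines $\ta$ and $\ty$ is a solution, replace the coordinates of $\ty$ in $F(\ta)$ by $d$ and truncate. The result is a solution in $P_d$, so it is $\ta$. Hence $\ty$ agrees with $\ta$ on $U(\ta)$. Conversely, let $\ty\in P_d$ be a solution that agrees with $\ta$ on $U(\ta)$. Then $y_j=d$ for all $j\in F(\ta)$. This follows from the guards if $k(\ta)\geq2$, and from $\ty\in P_d$ if $k(\ta)=1$. This proves (4).
\end{proof}

The \textbf{standard system} of $\ta\in P_d$, taken from \cite{monotone}, consists of $\di^{=a_i}\psi(\pi_i)$ for $i\in U(\ta)$ and, if $k(\ta)\geq2$, of $\di^{\geq d}\psi(\pi_j)$ for $j\in F(\ta)$. It determines $\ta$. Put $w(\ta):=|\ta|$ if $k(\ta)\geq2$ and $w(\ta):=|\ta|-d$ if $k(\ta)=1$. Then
\begin{equation}\label{eq:rough}
w(\ta)\leq D(\ta)\leq w(\ta)+c_\tau .
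\end{equation}
The upper bound comes from the standard system. The lower bound follows by adding up the values of the constraints given by Lemma \ref{lem:structure}(1) and (2). These are the bounds obtained for $C$ in \cite[Section 3]{monotone}.

\begin{lemma}\label{lem:transfer}
Let $\ta\in P_d$. If $n\geq td$ or $n-|\ta|\geq c_\tau$, then $C(M_{\ta})=D(\ta)$.
\end{lemma}
\begin{proof}
If $n\geq td$, a system defines $M_{\ta}$ if and only if it determines $\ta$, and Lemma \ref{lem:normal} gives the claim. Assume then that $n-|\ta|\geq c_\tau$, and write $U=U(\ta)$ and $k=k(\ta)$.

Let $\ty$ be a solution with $|\ty|=n$ of a system that determines $\ta$. Then $\ty$ agrees with $\ta$ on $U$. Its other coordinates are at least $d$, by the guards if $k\geq2$ and by $n\geq|\ta|$ if $k=1$. So the system defines $M_{\ta}$, and $C(M_{\ta})\leq D(\ta)$.

Conversely, let $\Phi$ be a system of size $C(M_{\ta})$ that defines $M_{\ta}$. Its size is at most $w(\ta)+c_\tau$, and if $k\geq2$, its guards account for at least $kd$ of this. Hence the values of its exact constraints sum to at most $a(U)+c_\tau$. By Lemma \ref{lem:structure}(1), every solution $\ty$ satisfies
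\[
y(U)\leq a(U)+c_\tau\leq n-kd.
\]
By Lemma \ref{lem:structure}(3), there is then a solution with sum $n$ that agrees with $\ty$ on $U$. It is the count vector of a model in $M_{\ta}$, so $\ty$ agrees with $\ta$ on $U$. By Lemma \ref{lem:structure}(4), $\Phi$ determines $\ta$.
\end{proof}

\subsection{Comparing neighbouring classes}

The next lemma is the key to removing the distance assumption.

\begin{lemma}\label{lem:step}
If $\ta\prec\tb$ is a step in $P_d$, then $D(\ta)\leq D(\tb)$. The inequality is strict unless the step is marginal.
\end{lemma}
\begin{proof}
Let $\tb=\ta+\te_i$ and let $\Phi$ be a smallest system determining $\tb$. Every constraint involving $i$ has positive value. For exact constraints this holds since $b_i\geq1$, and threshold constraints of value $0$ could be deleted. Let $\Phi^-$ be obtained by lowering the value of each constraint involving $i$ by one. Then
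\begin{equation}\label{eq:shift}
\ty\text{ solves }\Phi^-\quad\Leftrightarrow\quad\ty+\te_i\text{ solves }\Phi .
\end{equation}

Suppose first that $b_i<d$. By \eqref{eq:shift}, the system $\Phi^-$ determines $\ta$. Some constraint involves $i$ by Lemma \ref{lem:structure}(1), so $D(\ta)\leq\size(\Phi^-)<D(\tb)$.

Suppose then that $b_i=d$. By \eqref{eq:shift}, the solutions of $\Phi^-$ in $P_d$ are $\ta$ and $\tb$. As $k(\tb)\geq2$, the system $\Phi$ has a guard $x(A)\geq d$ for $i$, which has become $x(A)\geq d-1$ in $\Phi^-$. Replace the latter by $x(A)=d-1$, which has weight $d$ like the original guard. The resulting system $\Psi$ determines $\ta$ and $\size(\Psi)\leq\size(\Phi)$. Thus $D(\ta)\leq D(\tb)$. It remains to shorten $\Psi$ when the step is not marginal.

\smallskip
\noindent\textbf{Case 1}: $F(\ta)=\{j\}$. The guard for $j$ in $\Phi$ does not involve $i$, so it is still present in $\Psi$. Delete it, and let $\ty\in P_d$ solve the remaining system. No exact constraint involves $j$, so raising $y_j$ to $d$ gives a solution of $\Psi$, which must be $\ta$. Hence $y_\ell=a_\ell<d$ for all $\ell\neq j$, and $\ty\in P_d$ forces $y_j=d$. The shorter system therefore determines $\ta$.

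\smallskip
\noindent\textbf{Case 2}: $d=1$ and $\tb\neq(1,\dots,1)$. Now $\Phi$ has an exact constraint, so $\Psi$ has two, say $\di^{=0}\psi$ and $\di^{=0}\chi$. Replacing them by $\di^{=0}(\psi\lor\chi)$ lowers the size by one.

\smallskip
\noindent\textbf{Case 3}: $d=1$, $\tb=(1,\dots,1)$ and $k(\ta)\geq2$. Now $|\tau|\geq2$, and each guard of $\Phi$ involves a single index. In particular, $\Psi$ contains $x_i=0$. Let $\pi_j$ differ from $\pi_i$ in one literal. The propositional part of the guard for $j$ has size at least $2|\tau|-1$. Replace it by the conjunction of the literals common to $\pi_i$ and $\pi_j$, which has size $2|\tau|-3$. This does not change the solutions.
\end{proof}

We next show that marginal pairs do produce ties. Near the top of $P_d$, the complexities can be computed exactly.

\begin{lemma}\label{lem:top}
Let $d\geq2$ and let $\ta\in P_d$ have all its coordinates in $\{d-1,d\}$. Put $r:=t$ if $k(\ta)\geq2$ and $r:=t-1$ otherwise. Then $D(\ta)=r(d+2|\tau|)-1$. If $n>|\ta|$, then $C(M_{\ta})$ has the same value.
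\end{lemma}
\begin{proof}
The standard system has this size, and it defines $M_{\ta}$. Consider any system as in Lemma \ref{lem:structure}. All coordinates of $\ta$ are at least $d-1\geq1$, so no guard and no exact constraint involves two indices. Parts (1) and (2) of the lemma therefore give $r$ constraints of weight $d$ that each involve a single index. Their conjunction has size at least $r(d+2|\tau|-1)+r-1$.
\end{proof}

\begin{lemma}\label{lem:tie}
If $d>(t+1)c_\tau$, then $D(\ta)=D(\tb)$ for every marginal step $\ta\prec\tb$.
\end{lemma}
\begin{proof}
Let $\tb=\ta+\te_i$, so that $a_i=d-1$, and write $U=U(\ta)$. Let $\Phi$ be a smallest system determining $\ta$. By Lemma \ref{lem:step}, it suffices to find a system of the same size that determines $\tb$.

Fix one guard for each full index of $\ta$, and let $R$ be the sum of the values of all other threshold constraints. For $\ell\in U$, let $r_\ell\geq1$ be the number of exact constraints involving $\ell$. The values of all constraints sum to $k(\ta)d+R+\sum_{\ell\in U}r_\ell a_\ell$, so \eqref{eq:rough} gives
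\begin{equation}\label{eq:budget}
R+\sum_{\ell\in U}(r_\ell-1)a_\ell\leq c_\tau .
\end{equation}
Call $\ell\in U$ \emph{heavy} if $a_\ell>c_\tau$ and \emph{light} otherwise. The index $i$ is heavy. By \eqref{eq:budget}, a heavy index is involved in exactly one exact constraint. It is not involved in the fixed guards, so every threshold constraint involving it has value at most $c_\tau$. In particular, lowering any heavy coordinates of $\ta$ by one violates no threshold constraint.

We draw two conclusions using Lemma \ref{lem:structure}(4). First, no exact constraint involves two heavy indices $\ell$ and $\ell'$, since $\ta+\te_\ell-\te_{\ell'}$ would be a solution. Second, every light index $\ell$ is involved in an exact constraint without heavy indices. Otherwise we would get a solution by raising $a_\ell$ by one and lowering by one the heavy coordinate of each exact constraint involving $\ell$.

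By \eqref{eq:budget}, the values of the exact constraints without heavy indices sum to at most
\[
\sum_{\ell\text{ light}}r_\ell a_\ell\leq(t-1)c_\tau+c_\tau=tc_\tau .
\]
So in any vector satisfying these constraints, the light coordinates sum to at most $tc_\tau$.

The exact constraint involving $i$ has the form $x_i+x(Z)=d-1$ with $a(Z)=0$. Replace it by $x_i+x(Z)\geq d$. The new system has the same size as $\Phi$, and $\tb$ is a solution. Let $\ty\in P_d$ be any solution of it. The indices in $Z$ are light, so $y(Z)\leq tc_\tau$. Changing the $i$th coordinate of $\ty$ to $d-1-y(Z)$, which is at least $c_\tau$, therefore gives a solution of $\Phi$. Hence $\ty$ agrees with $\ta$ on $U\setminus\{i\}$. The guards and the new constraint now force all remaining coordinates of $\ty$ to be $d$. Thus $\ty=\tb$.
\end{proof}

Dividing a pair into steps and applying Lemmas \ref{lem:transfer}, \ref{lem:step} and \ref{lem:tie}, we obtain the main result of this section.

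\begin{theorem}\label{thm:complexity}
Let $\ta\prec\tb$ be admissible, and suppose that $n\geq td$ or $n-|\tb|\geq c_\tau$. Then $C(M_{\ta})\leq C(M_{\tb})$, and the inequality is strict unless the pair is marginal. If $d>(t+1)c_\tau$, then equality holds for every marginal pair.
\end{theorem}

Neither the assumption on $n$ nor the assumption on $d$ can simply be dropped.

\begin{remark}\label{rem:small-n}
Let $|\tau|\geq2$, $d\geq2$ and $n=td-1$. Consider $\ta=(d,\dots,d,d-1,d-1)$ and $\tb=(d,\dots,d,d-1)$. Lemma \ref{lem:top} gives $C(M_{\ta})=t(d+2|\tau|)-1$. As $|\tb|=n$, the class $M_{\tb}$ is defined by $\bigwedge_i\di^{\geq b_i}\psi(\pi_i)$, which has size $t(d+2|\tau|)-2$. Hence $C(M_{\ta})>C(M_{\tb})$, and the bound $td$ is sharp.
\end{remark}

\begin{remark}\label{rem:small-d}
Let $\tau=\{p_1,\dots,p_{2m}\}$ with $m\geq2$, and let $2\leq d\leq2m+1$. Let $\pi_1$ be the type with only positive literals, and put
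\[
\chi:=(p_1\land\dots\land p_m)\lor(p_{m+1}\land\dots\land p_{2m}).
\]
Let $b_\ell=d$ if $\ell=1$ or $\pi_\ell$ falsifies $\chi$, and let $b_\ell=0$ otherwise. With $\ta=\tb-\te_1$, the step $\ta\prec\tb$ is marginal. We show that $D(\ta)<D(\tb)$.

Take a smallest system determining $\tb$. The propositional part of a guard for $1$ holds of $\pi_1$ and implies $\chi$, so it has at least $m$ literals. The disjunction of the propositional parts of the exact constraints is equivalent to $\chi\land\neg\psi(\pi_1)$. This function is neither increasing nor decreasing in any symbol, so all $4m$ literals occur. The conjunction of the guard and the exact constraints thus has size at least $10m+d$. On the other hand, $\di^{=d-1}\chi\land\di^{\geq d-1}\psi(\pi_1)$ has size $8m+2d-2<10m+d$, and together with the guards for the other full indices it determines $\ta$.
\end{remark}

\section{A sharp monotone connection}\label{sec:connection}

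We say that \textbf{class size is increasing} for $n$ if $|M_{\ta}|<|M_{\tb}|$ for all admissible $\ta\prec\tb$. In this section we find all $n$ with this property, and then combine the result with Theorem \ref{thm:complexity}.

\subsection{Ratios of $r$-associated Stirling numbers}

For $k\geq1$ and $s\geq0$, define
\[
g_k(s):=\sum_{s_1+\dots+s_k=s}\ \prod_{j=1}^k\frac{d!}{(d+s_j)!}
=\frac{k!\,(d!)^k}{(kd+s)!}\stirling{kd+s}{k}_{\geq d},
\]
where $s_1,\dots,s_k\in\Nset$. The last factor is the associated Stirling number, which counts the partitions of a set of $kd+s$ elements into $k$ blocks of size at least $d$. We put $g_k(s):=0$ for $s<0$. Note that $g_{k+1}$ is the convolution of $g_1$ and $g_k$. We will use the ratios
\[
\rho_k(s):=\frac{g_k(s-1)}{g_k(s)},\qquad
\sigma_k(s):=\frac{g_{k+1}(s-1)}{g_k(s)},\qquad
q_k(s):=\frac{g_{k-1}(s)}{g_k(s)},
\]
the last one for $k\geq2$. A sequence $u$ is \textbf{log-concave} if $u(j)^2\geq u(j-1)u(j+1)$ for all $j\geq1$.

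\begin{proposition}[Hoggar \cite{hoggar}, see also \cite{johnsongoldschmidt}]\label{prop:hoggar}
The convolution of two positive log-concave sequences indexed by $\Nset$ is log-concave.
\end{proposition}

\begin{lemma}\label{lem:ratios}
The ratios $\rho_k(s)$ and $\sigma_k(s)$ are nondecreasing in $s$ and nonincreasing in $k$, and $\sigma_k(s)\geq\rho_k(s)$. The ratio $q_k(s)$ is nonincreasing in $s$.
\end{lemma}
\begin{proof}
We have $\rho_1(s)=d+s$ for $s\geq1$, so $g_1$ is log-concave. By Proposition \ref{prop:hoggar}, so is every $g_k$, which means that $\rho_k(s)$ is nondecreasing in $s$. For $0\leq j\leq s$,
\begin{equation}\label{eq:product}
\frac{g_k(s-j)}{g_k(s)}=\rho_k(s)\rho_k(s-1)\cdots\rho_k(s-j+1),
\end{equation}
and for $j>s$ the left side is $0$. So the left side is nondecreasing in $s$ for each $j$. The same then holds for
\[
\frac{1}{q_{k+1}(s)}=\sum_{j\geq0}g_1(j)\,\frac{g_k(s-j)}{g_k(s)} .
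\]
This proves the claim on $q$. The inequality $q_{k+1}(s)\leq q_{k+1}(s-1)$ rearranges to $\rho_{k+1}(s)\leq\rho_k(s)$. Hence the quotient in \eqref{eq:product} is also nonincreasing in $k$. The claims on $\sigma$ now follow from
\[
\sigma_k(s)=\sum_{j\geq0}g_1(j)\,\frac{g_k(s-1-j)}{g_k(s)},
\]
where the term for $j=0$ is $\rho_k(s)$.
\end{proof}

The identity below is a form of the recurrence for associated Stirling numbers \cite{comtet}. Together with standard properties of log-concave distributions, it shows where $\rho_k(s)$ passes $d$.

\begin{lemma}\label{lem:bounds}
Let $k,s\geq1$ and $\mu:=s/k$.
\begin{enumerate}
\item[(1)] If $k\geq2$, then $\rho_k(s)=d+\mu-d\,q_k(s)$.
\item[(2)] If $\mu\geq\sqrt d$, then $\rho_k(s)>d$.
\item[(3)] If $k\geq3$ and $\mu+1\leq\sqrt d/2$, then $\rho_k(s)<d-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\rho_1(s)=d+s>d$, we may assume $k\geq2$. Let $Y$ be a random variable with
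\[
u_j:=\Pr[Y=j]=\frac{g_1(j)\,g_{k-1}(s-j)}{g_k(s)}\qquad(j\in\Nset).
\]
Then $u_0=q_k(s)$, and $\mathrm{E}(Y)=\mu$ by the symmetry of $s_1,\dots,s_k$ in the definition of $g_k$. Since $(d+j)g_1(j)=g_1(j-1)$ for $j\geq1$, we get
\[
d+\mu=\sum_{j\geq0}(d+j)u_j=du_0+\rho_k(s),
\]
which is (1).

The sequence $(u_j)$ is log-concave with support $\{0,\dots,s\}$, so $u_0u_{j+\ell}\leq u_ju_\ell$ for all $j,\ell\geq0$. Summing over $j$ and $\ell$ gives $u_0(\mu+1)\leq1$. If $\mu\geq\sqrt d$, then $du_0\leq d/(\mu+1)<\mu$, and (2) follows from (1).

For (3), put $\nu:=s/(k-1)$, so that $\nu\leq3\mu/2\leq3\sqrt d/4$. Applying (1) with $k-1$ in place of $k$, we get for $1\leq j\leq s$ that
\[
\frac{u_j}{u_{j-1}}=\frac{\rho_{k-1}(s-j+1)}{d+j}\leq\frac{d+\nu}{d+j}.
\]
This is always at most $1+\nu/d$, and it is at most $1$ when $j\geq\nu$. Hence $u_j\leq u_0e^{\nu^2/d}\leq u_0e^{9/16}<2u_0$ for all $j$. If $Y'$ is an independent copy of $Y$, then
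\[
\tfrac12\leq\Pr[Y'\leq Y]<2u_0\,\mathrm{E}(Y+1)=2u_0(\mu+1).
\]
Thus $du_0>d/(4(\mu+1))\geq\mu+1$, and (3) follows from (1).
\end{proof}

\subsection{Sizes of neighbouring classes}

The ratios above describe the effect of a step on class size.

\begin{lemma}\label{lem:sizestep}
Let $\ta$ and $\tb=\ta+\te_i$ be admissible, and put $k=k(\ta)$ and $s=n-|\ta|$. Then $1\leq k\leq t-1$, $s\geq1$ and
\[
\frac{|M_{\tb}|}{|M_{\ta}|}=
\begin{cases}
\rho_k(s)/b_i&\text{if }b_i<d,\\
\sigma_k(s)/d&\text{if }b_i=d.
\end{cases}
\]
In particular, $|M_{\ta}|<|M_{\tb}|$ if $s\geq k\sqrt d$.
\end{lemma}
\begin{proof}
The bounds on $k$ and $s$ hold since $|\ta|<n$ and $a_i<d$. Summing multinomial coefficients over the count vectors with truncation $\ta$ gives
\[
|M_{\ta}|=\frac{n!}{a_1!\cdots a_t!}\,g_k(s),
\]
as in \cite[Lemma 4.3]{monotone}. Divide the corresponding formula for $\tb$ by this one. By Lemma \ref{lem:ratios}, the quotient is at least $\rho_k(s)/d$ in both cases, so the last claim follows from Lemma \ref{lem:bounds}(2).
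\end{proof}

We define the \textbf{threshold} $N(t,d)$ as the least $n\geq td$ such that
\begin{equation}\label{eq:N}
\rho_{t-1}(n-td+2)>d-1\qquad\text{and}\qquad\sigma_{t-1}(n-td+1)>d .
\end{equation}
By Lemma \ref{lem:sizestep}, this condition says that
\[
|M_{(d,\dots,d,d-2)}|<|M_{(d,\dots,d,d-1)}|<|M_{(d,\dots,d,d)}| .
\]
For $d=1$, the first inequality in \eqref{eq:N} is automatic and the first class is omitted. It turns out that these classes control the whole order.

\begin{lemma}\label{lem:threshold}
Let $n\geq td$. Class size is increasing for $n$ if and only if $n\geq N(t,d)$. Moreover, $N(t,d)\leq td+(t-1)\sqrt d$, and for $t\geq4$ we have
\[
N(t,d)>td+\tfrac12(t-1)\sqrt d-t-1 .
\]
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:ratios} and \ref{lem:bounds}(2), the number $td+\lfloor(t-1)\sqrt d\rfloor$ satisfies \eqref{eq:N}. So $N=N(t,d)$ exists and obeys the upper bound. If $t\geq4$, the first inequality of \eqref{eq:N} and Lemma \ref{lem:bounds}(3) give $(N-td+2)/(t-1)+1>\sqrt d/2$, which is the lower bound.

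If class size is increasing for $n$, then \eqref{eq:N} holds and so $n\geq N$. Conversely, let $n\geq N$ and consider a step as in Lemma \ref{lem:sizestep}. If $b_i<d$, then $|\ta|\leq td-2$, and Lemma \ref{lem:ratios} gives
\[
\rho_k(s)\geq\rho_{t-1}(N-td+2)>d-1\geq b_i .
\]
If $b_i=d$, then $|\ta|\leq td-1$ and $\sigma_k(s)\geq\sigma_{t-1}(N-td+1)>d$. Thus every step increases the size.
\end{proof}

\begin{lemma}\label{lem:alln}
If $t=2$, class size is increasing for all $n$. If $t\geq4$, it is increasing if and only if $n\leq5d/2$ or $n\geq N(t,d)$.
\end{lemma}
\begin{proof}
We have $\rho_k(1)=\sigma_k(1)=(d+1)/k$. So every step as in Lemma \ref{lem:sizestep} satisfies
\begin{equation}\label{eq:tight}
\frac{|M_{\tb}|}{|M_{\ta}|}\geq\frac{d+1}{k\,b_i},\qquad\text{with equality if }|\tb|=n .
\end{equation}
The right side exceeds $1$ if $k=1$, which settles the case $t=2$. If $k\geq2$ and $n\leq5d/2$, then $kd+b_i\leq n$ forces $k=2$ and $b_i\leq d/2$, and the right side again exceeds $1$.

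By Lemma \ref{lem:threshold}, it remains to find a step that does not increase the size when $t\geq4$ and $5d/2<n\leq td$. Write $n=md+r$ with $1\leq r\leq d$, so that $2\leq m\leq t-1$. If $mr>d$, apply \eqref{eq:tight} to $\tb=(d,\dots,d,r,0,\dots,0)$, where $r$ is in position $i=m+1$. The quotient is $(d+1)/(mr)\leq1$.

If $mr\leq d$, then $n>5d/2$ implies $m\geq3$. Hence $d\geq3$ and $r+1\leq d/3+1\leq d-1$. Apply \eqref{eq:tight} to $\tb=(d,\dots,d,d-1,r+1,0,\dots,0)$, where $d-1$ is in position $i=m$. The quotient is $(d+1)/((m-1)(d-1))\leq1$.
\end{proof}

\subsection{Size and description complexity together}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\ta\prec\tb$ be admissible. Suppose that
\[
n\geq N(t,d)\qquad\text{or}\qquad n-|\tb|\geq\max\{c_\tau,(t-1)\sqrt d\}.
\]
Then
\[
|M_{\ta}|<|M_{\tb}|\qquad\text{and}\qquad C(M_{\ta})\leq C(M_{\tb}),
\]
and the second inequality is strict unless the pair is marginal. If $d>(t+1)c_\tau$, the complexities are equal if and only if the pair is marginal.

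On the other hand, if $t\geq4$ and $5d/2<n<N(t,d)$, then there are admissible $\ta\prec\tb$ with $|M_{\ta}|\geq|M_{\tb}|$.
\end{theorem}
\begin{proof}
As $N(t,d)\geq td$, the claims on complexity follow from Theorem \ref{thm:complexity}. If $n\geq N(t,d)$, the claim on size is Lemma \ref{lem:threshold}. Under the other assumption, every step between $\ta$ and $\tb$ has $s\geq(t-1)\sqrt d\geq k\sqrt d$, so Lemma \ref{lem:sizestep} applies. The last claim is contained in Lemma \ref{lem:alln}.
\end{proof}

The following corollary states the result in the form used in \cite{monotone}, including the version for Boltzmann entropy.

\begin{corollary}\label{cor:main}
Let $n\geq N(t,d)$, for example $n\geq td+(t-1)\sqrt d$. If $\ta$ and $\tb$ are comparable and do not form a marginal pair in either order, then
\[
|M_{\ta}|<|M_{\tb}|\ \Leftrightarrow\ H_B(M_{\ta})<H_B(M_{\tb})\ \Leftrightarrow\ C(M_{\ta})<C(M_{\tb}).
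\]
This covers all comparable tuples if $d=1$, and all comparable tuples whose sums differ by more than $t-2$ in general. For $d\geq2$ and $t\geq4$, the number $t-2$ cannot be lowered.
\end{corollary}
\begin{proof}
Only the last claim needs an argument. The sums of $(d,d,d-1,\dots,d-1)$ and $(d,\dots,d)$ differ by $t-2$. The two classes have different sizes by Theorem \ref{thm:main}, and equal complexities by Lemmas \ref{lem:transfer} and \ref{lem:top}.
\end{proof}

\section{The phase transition of the connection}\label{sec:phase}

In this section we fix $t\geq4$ and determine $N(t,d)$ up to an additive constant as $d\to\infty$. For $y\geq0$, define
\[
f_1(y):=e^{-y^2/2},\qquad f_{k+1}(y):=\int_0^y f_1(y-v)f_k(v)\,dv .
\]
These functions are smooth on $[0,\infty)$ and positive on $(0,\infty)$. Up to a constant factor, $f_k$ is the density of $|Z_1|+\dots+|Z_k|$ for independent standard normal variables $Z_j$.

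\begin{lemma}\label{lem:limit}
Fix $k\geq1$ and $R>0$. Uniformly for integers $0\leq s\leq R\sqrt d$,
\[
d^{\,s}g_k(s)=d^{(k-1)/2}\Big(f_k\big(s/\sqrt d\big)+O\big(d^{-1/2}\big)\Big).
\]
\end{lemma}
\begin{proof}
For $k=1$, we have
\[
\ln\big(d^{\,s}g_1(s)\big)=-\sum_{j=1}^s\ln\Big(1+\frac jd\Big)=-\frac{s^2}{2d}+O\Big(\frac sd+\frac{s^3}{d^2}\Big),
\]
and the error is $O(d^{-1/2})$. If the claim holds for $k$, then convolving $g_1$ and $g_k$ gives
\[
\frac{d^{\,s}g_{k+1}(s)}{d^{k/2}}=\frac1{\sqrt d}\sum_{j=0}^s f_1\Big(\frac{s-j}{\sqrt d}\Big)f_k\Big(\frac j{\sqrt d}\Big)+O\big(d^{-1/2}\big).
\]
The main term is a Riemann sum of mesh $d^{-1/2}$ for $f_{k+1}(s/\sqrt d)$. As $f_1$ and $f_k$ are bounded and Lipschitz on $[0,R]$, it differs from the integral by $O(d^{-1/2})$.
\end{proof}

\begin{lemma}\label{lem:crossing}
Fix $k\geq2$. There is $\gamma>0$ such that $f_k$ is strictly increasing on $[0,\gamma]$ and strictly decreasing on $[\gamma,\infty)$. For every $c\geq0$ there is $K$ such that for all sufficiently large $d$,
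\[
\rho_k(s)>d+c\ \text{ if }s\geq\gamma\sqrt d+K,\qquad
\rho_k(s)<d-c\ \text{ if }s\leq\gamma\sqrt d-K .
\]
\end{lemma}
\begin{proof}
Differentiating the integral and using the symmetry of the $k$ summands gives
\[
f_k'(y)=f_{k-1}(y)-\int_0^y(y-v)f_1(y-v)f_{k-1}(v)\,dv=f_{k-1}(y)-\frac yk f_k(y).
\]
For $y>0$, put
\[
h(y):=-\frac{f_k'(y)}{f_k(y)}=\frac yk-\frac{f_{k-1}(y)}{f_k(y)} .
\]
By Lemma \ref{lem:limit}, the quotient $f_{k-1}(y)/f_k(y)$ is the limit of $\sqrt d\,q_k(\lfloor y\sqrt d\rfloor)$ as $d\to\infty$. It is therefore nonincreasing in $y$ by Lemma \ref{lem:ratios}, and so
\begin{equation}\label{eq:slope}
h(y')-h(y)\geq(y'-y)/k\qquad\text{for }0<y\leq y'.
\end{equation}
In particular, $h$ is strictly increasing and eventually positive. It also takes negative values, since $f_k(0)=0$ and $f_k$ is positive elsewhere. Its unique zero $\gamma$ satisfies the first claim.

By Lemmas \ref{lem:bounds}(1) and \ref{lem:limit}, there is a constant $B$ such that for large $d$,
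\[
\big|\rho_k(s)-d-\sqrt d\,h\big(s/\sqrt d\big)\big|\leq B\qquad\text{whenever }s/\sqrt d\in[\gamma/2,2\gamma].
\]
Let $K:=k(B+c+1)$. By \eqref{eq:slope}, the required inequalities hold for large $d$ at $s=\lceil\gamma\sqrt d+K\rceil$ and $s=\lfloor\gamma\sqrt d-K\rfloor$, respectively. They extend to the other values of $s$ since $\rho_k$ is nondecreasing.
\end{proof}

Let $\gamma_t$ be the point where $f_{t-1}$ attains its maximum. The next theorem shows that below the threshold, the two orders are reversed on some pairs at any prescribed constant distance. Taking $\Delta=c_\tau$, it also gives the threshold for the original statement in \cite{monotone}.

\begin{theorem}\label{thm:phase}
Fix $t\geq4$ and $\Delta\in\Nset$. There is a constant $K$ such that the following statements hold for all sufficiently large $d$.
\begin{itemize}
\item If $n\geq td+\gamma_t\sqrt d+K$, then $n\geq N(t,d)$.
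\item If $td\leq n\leq td+\gamma_t\sqrt d-K$, then there are admissible $\ta\prec\tb$ with $|\tb|-|\ta|>\Delta$ such that $|M_{\ta}|>|M_{\tb}|$ and $C(M_{\ta})<C(M_{\tb})$.
\end{itemize}
In particular, $N(t,d)=td+\gamma_t\sqrt d+O(1)$.
\end{theorem}
\begin{proof}
Let $K_0$ be given by Lemma \ref{lem:crossing} for $k=t-1$ and $c=\Delta+1$, and put $K:=K_0+\Delta+2$. In the first case both inequalities of \eqref{eq:N} hold, because $\sigma_{t-1}\geq\rho_{t-1}$.

In the second case, take $\ta=(d,\dots,d,d-2-\Delta)$ and $\tb=(d,\dots,d,d-1)$. Every step between them has $k=t-1$ and $s\leq n-td+\Delta+2\leq\gamma_t\sqrt d-K_0$. Hence $\rho_k(s)<d-1-\Delta$, while the raised coordinate becomes at least $d-1-\Delta$. By Lemma \ref{lem:sizestep}, every step decreases the size. The pair is not marginal, so $C(M_{\ta})<C(M_{\tb})$ by Theorem \ref{thm:complexity}. Lemma \ref{lem:threshold} shows that $n<N(t,d)$ in this case, which gives the last claim.
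\end{proof}

The mean and the mode of a unimodal distribution differ by at most $\sqrt3$ standard deviations \cite{johnsonrogers}. Each $|Z_j|$ has mean $\sqrt{2/\pi}$ and variance $1-2/\pi$, so
\[
\big|\gamma_t-(t-1)\sqrt{2/\pi}\big|\leq\sqrt{3(t-1)(1-2/\pi)} .
\]
Solved for the counting threshold, the transition occurs at $d=n/t-\gamma_tt^{-3/2}\sqrt n+O(1)$. It thus lies in the window $d=n/t-\Theta(\sqrt n)$ in which, by \cite[Section 5]{monotone}, the largest class ceases to contain almost all models.

\section{Limits of the connection}\label{sec:limits}

It remains to ask whether comparability is needed, and whether the logic can be replaced by $\FO$.

\subsection{Incomparable classes}

Suppose that $|\tau|=1$ and $n\geq N(2,d)=2d$. Up to exchanging $p$ and $\neg p$, the classes form the chain $(d,0)\prec\dots\prec(d,d)$, which has no marginal pairs. So by Theorem \ref{thm:main}, the two orders agree on all classes. For larger vocabularies, agreement is governed by the number of full indices.

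\begin{proposition}
Let $n$ be sufficiently large with respect to $d$ and $|\tau|$.
\begin{enumerate}
\item[(1)] If $\ta,\tb\in P_d$ and $C(M_{\tb})>C(M_{\ta})+c_\tau$, then $|M_{\ta}|<|M_{\tb}|$ if and only if $k(\ta)\leq k(\tb)$.
\item[(2)] If $|\tau|\geq2$ and $d\geq2$, there are $\ta,\tb\in P_d$ with $|M_{\ta}|>|M_{\tb}|$ and $C(M_{\tb})>C(M_{\ta})+d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $k=k(\ta)$ and $m=|\ta|-kd$. A model in $M_{\ta}$ is obtained by choosing the points of the types in $U(\ta)$ and then mapping the other $n-m$ points to $F(\ta)$. As $n\to\infty$, almost all such maps take each value at least $d$ times. Hence
\[
|M_{\ta}|\sim\frac{n^mk^{n-m}}{\prod_{i\in U(\ta)}a_i!}.
\]
For large $n$, a tuple with more full indices therefore has the larger class. If the numbers of full indices are equal, a tuple with a larger sum has the larger class. In this case the assumption of (1) gives $|\tb|>|\ta|$ by \eqref{eq:rough}. This proves (1).

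For (2), let $\pi_1$ and $\pi_2$ differ only in the symbol $p$, and let $\chi$ be the conjunction of their common literals. Take $\ta=(d,d,0,\dots,0)$ and $\tb=(d,d-1,\dots,d-1)$. Then $|M_{\ta}|>|M_{\tb}|$. The class $M_{\ta}$ is defined by $\di^{\geq d}p\land\di^{\geq d}\neg p\land\bo^{<1}\chi$, which has size $2d+2|\tau|+2$. Lemma \ref{lem:top} gives $C(M_{\tb})\geq3d+6|\tau|-1$.
\end{proof}

\subsection{First-order logic}

We now read the symbols of $\tau$ as unary predicates. Let $\FO_d$ be first-order logic with equality and quantifier rank at most $d$. Its equivalence classes are again the classes $M_{\ta}$. As in \cite{csl}, formulas are in negation normal form, and their size is the number of literals, binary connectives and quantifiers. Let $C^{\FO}(M)$ be the least size of an $\FO_d$-sentence defining $M$ among the models of size $n$.

Our lower bound counts equalities and inequalities separately. The proof runs the usual Ehrenfeucht--Fra\"iss\'e strategy along the syntax tree, in the spirit of formula size games \cite{adlerimmerman}.

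\begin{lemma}\label{lem:fo}
Let $\ta$ and $\tb=\ta+\te_i$ be admissible, with $b_i=d$. If an $\FO_d$-sentence $\varphi$ is true in $M_{\tb}$ and false in $M_{\ta}$, then it contains at least $d$ quantifiers and at least $d-1$ occurrences of literals of the form $x\neq y$.
\end{lemma}
\begin{proof}
Rename the variables so that none is quantified twice, and fix $\MM\in M_{\tb}$ and $\NN\in M_{\ta}$. We descend from the root of $\varphi$, keeping assignments $\alpha$ in $\MM$ and $\beta$ in $\NN$ of the variables quantified so far. We maintain that $\alpha$ and $\beta$ satisfy the same literals, and that the current subformula is true under $\alpha$ and false under $\beta$.

At a conjunction, pass to a conjunct false under $\beta$. At a disjunction, pass to a disjunct true under $\alpha$. At a universal quantifier, extend $\beta$ by a counterexample, and at an existential quantifier, extend $\alpha$ by a witness. In both cases, extend the other assignment so that the same literals hold. At most $d-1$ variables have been assigned before, so this is possible except in one situation: the subformula is $\exists y\,\theta$, the earlier variables $x_1,\dots,x_{d-1}$ denote distinct points of type $\pi_i$, and the witness is a further point of this type.

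The descent cannot reach a literal, so this situation occurs. We have then found $d$ nested quantifiers, and $\theta$ is quantifier-free. Let $\alpha'$ extend $\alpha$ by the witness. For $1\leq j\leq d-1$, let $\beta_j$ extend $\beta$ by $y\mapsto\beta(x_j)$. The formula $\theta$ is true under $\alpha'$ and false under $\beta_j$, so the same holds for one of its literals. That literal can only be $y\neq x_j$ or $x_j\neq y$.
\end{proof}

\begin{theorem}\label{thm:fo}
Let $|\tau|\geq2$, $d\geq2$ and $n\geq N(t,d)$. Let $\ta=(d,d,d-1,0,\dots,0)$ and $\tb=(d,\dots,d)$. Then $\ta\prec\tb$, $|\tb|-|\ta|>d$ and $|M_{\ta}|<|M_{\tb}|$, but
\[
C^{\FO}(M_{\ta})\geq5d-5\qquad\text{and}\qquad C^{\FO}(M_{\tb})\leq3d+c_\tau+8|\tau|-2 .
\]
\end{theorem}
\begin{proof}
The claim on size follows from Theorem \ref{thm:main}. Let $\varphi\in\FO_d$ define $M_{\ta}$. Lemma \ref{lem:fo} for the step $\ta-\te_1\prec\ta$ shows that $\varphi$ has at least $d$ quantifiers and $d-1$ inequalities. The same lemma for $\neg\varphi$ and the step $\ta\prec\ta+\te_3$ shows that $\varphi$ has at least $d-1$ equalities. Counting also the binary connectives, the size of $\varphi$ is at least $d+2(2d-2)-1=5d-5$.

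For the upper bound we count all types with the same quantifiers, as in \cite{csl}. Let $\eta(x,y)$ be $\bigwedge_{p\in\tau}\big((p(x)\land p(y))\lor(\neg p(x)\land\neg p(y))\big)$, and let $\pi_i(x)$ be the conjunction of the literals of $\pi_i$. The sentence
\[
\bigwedge_{i\in I}\exists x\,\pi_i(x)\ \land\ \forall x_1\dots\forall x_{d-1}\exists y\Big(\eta(x_1,y)\land\bigwedge_{j=1}^{d-1}y\neq x_j\Big)
\]
says that every type is realized and that every realized type has at least $d$ points. It thus defines $M_{\tb}$. It has $t+d$ quantifiers and $t|\tau|+4|\tau|+d-1$ literals, so its size is $3d+c_\tau+8|\tau|-2$.
\end{proof}

Hence the analogue of the theorem of \cite{monotone} for $\FO_d$ is false for large $d$, whichever constant depending on $\tau$ is used in place of $c_\tau$ and however large $n$ is.

\section{Conclusion}\label{sec:conclusion}

We have shown that in $\gmlu_d$, class size and description complexity are monotone along the whole coordinatewise order. We have found the exact domain size from which on this holds, as well as the least distance that guarantees strict inequalities. The connection extends neither to all pairs of classes nor to $\FO_d$.

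Some finer questions remain open. For $2\leq d\leq(t+1)c_\tau$, we have not determined which marginal pairs tie. Lemma \ref{lem:top} and Remark \ref{rem:small-d} show that both outcomes occur, and it would be interesting to know whether all marginal pairs tie once $d$ exceeds a constant multiple of $|\tau|$. For $n<td$, Theorem \ref{thm:complexity} does not cover the tuples with $n-|\tb|<c_\tau$, where monotonicity can fail by Remark \ref{rem:small-n}. Finally, Lemma \ref{lem:fo} relies on the bound on quantifier rank. It does not address the other first-order parameter suggested in \cite{monotone}, the number of variables.

\begin{thebibliography}{10}

\bibitem{adlerimmerman}
M.~Adler and N.~Immerman.
An $n!$ lower bound on formula size.
\emph{ACM Transactions on Computational Logic}, 4(3):296--314, 2003.

\bibitem{canfield}
E.~R. Canfield, J.~W. Helton, and J.~A. Hughes.
Uniform convergence of an asymptotic approximation to associated Stirling numbers.
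arXiv:2409.01489.

\bibitem{comtet}
L.~Comtet.
\emph{Advanced Combinatorics}.
Reidel, 1974.

\bibitem{gismatullin}
J.~Gismatullin and P.~Tardivel.
Beta distribution and associated Stirling numbers of the second kind.
arXiv:2601.08453.

\bibitem{hoggar}
S.~G. Hoggar.
Chromatic polynomials and logarithmic concavity.
\emph{Journal of Combinatorial Theory, Series B}, 16:248--254, 1974.

\bibitem{monotone}
R.~Jaakkola, A.~Kuusisto, and M.~Vilander.
A monotone connection between model class size and description length.
arXiv:2301.13800, 2023.

\bibitem{stacs}
R.~Jaakkola, A.~Kuusisto, and M.~Vilander.
Relating description complexity to entropy.
In \emph{STACS 2023}, LIPIcs 254, article 38, 2023. arXiv:2209.12564.

\bibitem{csl}
R.~Jaakkola, A.~Kuusisto, and M.~Vilander.
Description complexity of unary structures in first-order logic with links to entropy.
In \emph{CSL 2025}, LIPIcs 326, article 17, 2025. arXiv:2406.02108.

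\bibitem{johnsonrogers}
N.~L. Johnson and C.~A. Rogers.
The moment problem for unimodal distributions.
\emph{Annals of Mathematical Statistics}, 22:433--439, 1951.

\bibitem{johnsongoldschmidt}
O.~Johnson and C.~Goldschmidt.
Preservation of log-concavity on summation.
\emph{ESAIM: Probability and Statistics}, 10:206--215, 2006. arXiv:math/0502548.

\end{thebibliography}

\end{document}
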